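# Efficient inference for case-control studies with incident and prevalent cases when the baseline hazard is unspecified

Claude

*Autonomous unpublished manuscript*

## Abstract

Prevalent cases in a case-control study are subject to survival bias. Maziarz, Liu, Qin and Pfeiffer corrected this bias with a parametric model for the backward time. Later work allowed a Cox model with unspecified baseline, but required follow-up of the cases. We show that neither a parametric baseline nor follow-up is needed. Under proportional hazards, a shape-constrained empirical likelihood gives root-$N$ consistent, semi-parametrically efficient estimates of the log odds ratios and log hazard ratios, and chi-squared likelihood ratio tests. The baseline may have jumps and flat parts, and the sampling window may be unknown or infinite. Incident cases may be absent, under a condition that we show to be necessary. The information bound can be discontinuous where the covariates have no effect on survival. Under a mild condition near time zero, the tests are nevertheless valid uniformly across this point. We also show that a survival model cannot be dispensed with: without one, prevalent cases add no information about the odds ratios.

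*Keywords: Backward recurrence time, density ratio model, empirical likelihood, monotone density, semi-parametric efficiency, survival bias.*

## 1 Introduction

A prevalent case enters a case-control study only by surviving from diagnosis to enrollment. An exposure that affects survival therefore has different distributions among prevalent and incident cases, and pooling the two groups biases its odds ratio. The backward time, from diagnosis to enrollment, carries information with which to correct the bias.

Begg and Gray (1987) used backward times to adjust a comparison of prevalent cases with controls. Maziarz et al. (2018) combined controls and both case groups in one empirical likelihood. Their Theorem 1 gives asymptotic normality and chi-squared likelihood ratio limits when survival follows a known parametric family, an assumption they identify as a limitation. Mandal et al. (2020) allowed a Cox model with unspecified baseline through a two-step procedure that uses prospectively observed deaths. They state that, with backward times alone, a fully parametric model is required for identifiability.

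We show that backward times alone suffice in the Cox model, and that the conclusions of Maziarz et al. hold with an arbitrary baseline. The main reason is that the covariate distribution among prevalent cases depends on the backward time only through the cumulative baseline hazard $\Lambda$. The least favorable perturbation of $\Lambda$ is then a smooth function of $\Lambda$ itself, so it preserves monotonicity however rough $\Lambda$ is. A separate difficulty arises when the log hazard ratios are near zero, because the level of $\Lambda$ is then almost confounded with an intercept.

Section 2 describes the model, and Section 3 gives the estimator and the main theorem. Section 4 determines when prevalent cases are informative, and Section 5 discusses related work and limitations. Proofs are in the appendices.

## 2 Semi-parametric model for incident and prevalent cases

### 2.1 Background: exponential tilting

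Let $X$ be the covariates for incidence and $Z$ those for survival. They may overlap or coincide. Write $W=(X,Z)$, and let $F_0$ be its unspecified distribution among controls. Under a logistic model with log odds ratio $\beta$, its distribution among incident cases is (Qin, 1998)
$$dF_1(w)=\exp(\alpha^*+x^T\beta)\,dF_0(w).$$

### 2.2 Model for prevalent cases

Survival after diagnosis follows
$$S(a\mid z)=\exp\{-\Lambda(a)\omega\},\qquad \omega=e^{z^T\zeta},$$
where $\Lambda:(0,\infty)\to[0,\infty]$ is nondecreasing, $\Lambda(0+)=0$, and $\Lambda$ is otherwise arbitrary. As in Maziarz et al. (2018), incidence is stationary. The covariates and backward time $A$ of a prevalent case then have distribution
$$\exp\{\nu^*+x^T\beta-\Lambda(a)\omega\}\,dF_0(w)\,da ,\tag{1}$$
with normalizing constant $\nu^*$. A finite sampling window $[0,\xi]$ corresponds to $\Lambda=\infty$ on $(\xi,\infty)$, so $\xi$ need not be known.

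We observe independent samples of $n_0$ controls, $n_1$ incident cases and $n_2$ prevalent cases, with $N=n_0+n_1+n_2$. An observation is $O=(G,A,W)$, where $G\in\{0,1,2\}$ labels the sample and $A$ is recorded only if $G=2$. Write $1_j=1\{G=j\}$. The parameter $\theta=(\beta,\zeta)$ ranges over a compact set $\Theta$ whose interior contains the true value $\theta_0$. The true baseline is $\Lambda_0$, and $\omega_0=e^{Z^T\zeta_0}$.

## 3 Semi-parametric likelihood and inference

For $\vartheta=(\theta,\alpha,\nu,\Lambda)$, put $\mu_\Lambda(\omega)=\int_0^\infty e^{-\Lambda(a)\omega}da$ and
$$g_\vartheta=(\alpha+X^T\beta)1_1+\{\nu+X^T\beta-\Lambda(A)\omega\}1_2,\qquad 
\eta_\vartheta=1+e^{\alpha+X^T\beta}+e^{\nu+X^T\beta}\mu_\Lambda(\omega).$$
Profiling out $F_0$ (Appendix 1) gives the log-likelihood of Maziarz et al.,
$$\ell(\vartheta)=\sum_{i=1}^N\{g_\vartheta(O_i)-\log\eta_\vartheta(W_i)\}.\tag{2}$$
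If $n_1=0$, all terms involving $G=1$ or $\alpha$ are deleted, here and below.

Fix $\kappa\in(1/2,2/3)$ and let $\delta=N^{-\kappa}$. We maximize (2) over $\theta\in\Theta$, real $\alpha$ and $\nu$, and all functions $\Lambda:(0,\infty)\to[-1,\infty]$ such that
$$\Lambda=0\text{ on }(0,\delta],\qquad \Lambda\text{ is constant on }(\delta,2\delta],\qquad \Lambda\text{ is nondecreasing on }(\delta,\infty).\tag{3}$$
These are restrictions on the estimator, and $\Lambda_0$ need not satisfy them. The first separates $\nu$ from the level of $\Lambda$ when $\zeta=0$. The second prevents a spike in the fitted density. Allowing negative values keeps $\Lambda_0$ off the boundary even if it vanishes near zero.

The supremum is finite, because each term of (2) is at most $\log(1/\delta)$. It suffices to consider step functions that jump only at $\delta$, $2\delta$ and the observed backward times. For fixed $\zeta$ the problem is concave. Let $\hat\theta$ be the $\theta$-component of any point at which $\ell$ is within $o_p(1)$ of its supremum.

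With $E_0$ denoting expectation among controls, we assume the following.

**(C1)** $n_j/N\to\rho_j$, with $\rho_0,\rho_2>0$, and either $\rho_1>0$ or $n_1=0$.

**(C2)** $E_0e^{t|W|}<\infty$ for all $t$, and $X$ and $Z$ each have a nonsingular covariance matrix under $F_0$.

**(C3)** There are $C,c_0>0$ and $0<a_1<a_2$ such that $1/C\le\Lambda_0\le C$ on $[a_1,a_2]$, and $\int_0^\infty(1+a)^{c_0}S(a\mid Z)\,da\le Ce^{C|Z|}$ almost surely.

**(C4)** If $n_1=0$ and $\zeta_0\ne0$, then $\omega_0$ is not almost surely an affine function of $X$.

Condition (C2) allows normal covariates. The first part of (C3) excludes only baselines that are almost everywhere $0$ or $\infty$, for which $\zeta$ is not identified. The second part holds whenever $\xi<\infty$, and for every Weibull baseline when $\xi=\infty$.

Let $P_{(j)}$ be the law of $O$ in sample $j$, and $\bar P=\sum_j\rho_jP_{(j)}$. Let $\mathcal T$ be the closure in $L_2(\bar P)$ of the functions
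$$f(W)+b_11_1+b_21_2+h(A)\omega_01_2,\qquad f,h\text{ bounded},\quad b_1,b_2\in\mathbb R.\tag{4}$$
Define
$$s^0=\big(X(1_1+1_2),\,-\Lambda_0(A)Z\omega_01_2\big),\qquad \psi=s^0-\Pi(s^0\mid\mathcal T),\qquad J=\bar P\psi\psi^T,$$
where $\Pi$ denotes orthogonal projection.

**Theorem 1.** *Assume (C1)–(C4). Then $J$ is positive definite, and the following hold as $N\to\infty$.*

*(1) We have*
$$N^{1/2}(\hat\theta-\theta_0)=N^{-1/2}\sum_{i=1}^NJ^{-1}\psi(O_i)+o_p(1)\to N(0,J^{-1})$$
*in distribution. The estimator is regular and semi-parametrically efficient.*

*(2) For any matrix $B$ with $k$ linearly independent rows,*
$$2\Big\{\sup\ell-\sup_{B\theta=B\theta_0}\ell\Big\}\to\chi^2_k$$
*in distribution. In particular, this holds for $\beta$ and for any sub-vector of $(\beta,\zeta)$.*

*(3) Let $\rho_1>0$ and $\kappa(1+2\gamma)>1$. The convergence in (2) is uniform over all $(\theta_0,\Lambda_0)$ such that $\theta_0$ lies in a fixed compact subset of the interior of $\Theta$, (C3) holds with fixed constants, and $\Lambda_0(a)\le Ca^\gamma$ on $(0,a_1]$.*

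The proof is in Appendix 2. Results (1) and (2) require no smoothness of $\Lambda_0$ and include $\zeta_0=0$. In Result (3), every admissible $\kappa$ works if $\gamma\ge1/2$, for example if the hazard is bounded near zero. Some admissible $\kappa$ works whenever $\gamma>1/4$.

## 4 Information contributed by prevalent cases

Let $J_\beta$ be the efficient information for $\beta$. Let $J_{\rm inc}$ be the corresponding information from controls and incident cases alone, on the same scale, with $J_{\rm inc}=0$ if $n_1=0$.

**Proposition 1.** *Assume (C1)–(C3).*

*(1) If (C4) fails, there is no regular root-$N$ estimator of $\beta$.*

*(2) If the survival function given $W$ is left entirely unspecified, the information for $\beta$ equals $J_{\rm inc}$. The same is true in the Cox model if $X=Z$ is a single binary exposure and $\zeta_0\ne0$.*

*(3) If $\zeta_0=0$, then $J$ equals the information in any regular parametric model for $\Lambda$ that contains the positive multiples of $\Lambda_0$. If also $\beta_0=0$ and $X=Z$, then*
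$$J_\beta=\frac{\rho_0\rho_e}{\rho_0+\rho_e}\operatorname{var}_0(X),\qquad 
\rho_e=\rho_1+\rho_2\frac{\operatorname{var}\{\Lambda_0(A)\}}{E\{\Lambda_0(A)^2\}}.$$

Thus, at $\zeta_0=0$, leaving the baseline unspecified costs nothing. In the setting of the last formula, with a Weibull baseline of shape $k$ and $\xi=\infty$, $\Lambda_0(A)$ is gamma with shape $1/k$. One prevalent case is then worth $k/(k+1)$ incident cases.

Parts (2) and (3) show that $J_\beta$ can be discontinuous at $\zeta=0$. Uniform validity across this point is therefore a real issue. The next result shows that it requires some restriction on the baseline if prevalent cases are to help.

**Proposition 2.** *Let $X=Z$ be binary and $\xi<\infty$, and fix the sample sizes. Suppose a test of $\beta=\beta_0$ has a given level for all nondegenerate $F_0$, all $\Lambda$, and all $\zeta$ in a neighborhood of zero. For any alternative with $\zeta=0$, there is a randomized test that ignores the prevalent cases, has that level, and has the same power at that alternative.*

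Both propositions are proved in Appendix 3.

## 5 Discussion

Theorem 1 removes the parametric baseline of Maziarz et al. (2018) without the follow-up required by Mandal et al. (2020). Proposition 1 shows that the further step to no survival model is impossible.

Other work without follow-up addresses survival rather than incidence. Chan (2013) compared incident and prevalent covariate distributions to estimate a log-linear model for mean survival. McLain et al. (2014) fitted a Cox model to grouped backward times. Klaassen et al. (2003) and Roy et al. (2019) studied efficiency in the accelerated failure time model.

Our proof follows the least favorable submodel method of Murphy and van der Vaart (2000), which they applied to the current status Cox model studied by Huang (1996). The inconsistency of a monotone density estimate at zero is treated by Woodroofe and Sun (1993). Stepping away from the boundary, as in (3), is related to the remedy of Kulikov and Lopuhaä (2006).

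There are limitations. We retain stationary incidence and proportional hazards, and (C2) is stronger than the moment condition of Maziarz et al. When $\zeta_0\ne0$, a correct parametric baseline can give smaller variances. Whether Result (3) has an analogue for $\gamma\le1/4$ is left open. We have not studied the choice of $\delta$ in finite samples.

## References

Begg, C. B. and Gray, R. J. (1987). Methodology for case-control studies with prevalent cases. *Biometrika* 74, 191–195.

Chan, K. C. G. (2013). Survival analysis without survival data: connecting length-biased and case-control data. *Biometrika* 100, 764–770.

Huang, J. (1996). Efficient estimation for the proportional hazards model with interval censoring. *Ann. Statist.* 24, 540–568.

Klaassen, C. A. J., Mokveld, P. J. and van Es, B. (2003). Efficient estimation in the accelerated failure time model under cross sectional sampling. arXiv:math/0305234.

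Kulikov, V. N. and Lopuhaä, H. P. (2006). The behavior of the NPMLE of a decreasing density near the boundaries of the support. *Ann. Statist.* 34, 742–768.

Mandal, S., Qin, J. and Pfeiffer, R. M. (2020). Incorporating survival data into case-control studies with incident and prevalent cases. arXiv:2010.07204.

Maziarz, M., Liu, Y., Qin, J. and Pfeiffer, R. (2018). Inference for case-control studies with incident and prevalent cases. arXiv:1803.06365.

McLain, A. C., Sundaram, R., Thoma, M. and Buck Louis, G. M. (2014). Semiparametric modeling of grouped current duration data with preferential reporting. *Stat. Med.* 33, 3961–3972.

Murphy, S. A. and van der Vaart, A. W. (2000). On profile likelihood. *J. Amer. Statist. Assoc.* 95, 449–465.

Qin, J. (1998). Inferences for case-control and semiparametric two-sample density ratio models. *Biometrika* 85, 619–630.

Roy, P., Fine, J. P. and Kosorok, M. R. (2019). Efficient estimation of accelerated lifetime models under length-biased sampling. arXiv:1904.02624.

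van der Vaart, A. W. (1998). *Asymptotic Statistics.* Cambridge University Press.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer.

Woodroofe, M. and Sun, J. (1993). A penalized maximum likelihood estimate of $f(0+)$ when $f$ is non-increasing. *Statist. Sinica* 3, 501–515.

## Appendix 1: Derivation of the profile log-likelihood

Give $W_i$ mass proportional to $p_i$. Put $u_{0i}=1$, $u_{1i}=e^{X_i^T\beta}$, $u_{2i}=u_{1i}\mu_\Lambda(e^{Z_i^T\zeta})$ and $m_j=\sum_ip_iu_{ji}$. The part of the log-likelihood that involves $p$ is $\sum_i\log p_i-\sum_jn_j\log m_j$.

Up to a constant, $-n_j\log m_j=\max_{b_j}(n_jb_j-e^{b_j}m_j)$. Maximizing first over $p$ gives $p_i=1/\sum_je^{b_j}u_{ji}$. Substitution yields (2), up to a constant, with $\alpha=b_1-b_0$ and $\nu=b_2-b_0$.

## Appendix 2: Proof of Theorem 1

We treat three cases together:

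- **(a)** fixed parameters with $\zeta_0\ne0$;
- **(b)** fixed parameters with $\zeta_0=0$;
- **(c)** an arbitrary sequence of parameters from the class in Result (3).

Write $u\lesssim v$ if $u\le K_Nv$ for a deterministic $K_N=N^{o(1)}$ that does not depend on the observation or on the parameters being varied. For random quantities, the inequality is to hold with probability tending to one. The symbol $\varepsilon_N$ denotes a deterministic sequence that is $O(N^{-c})$ for some $c>0$ and may change between occurrences. It absorbs factors $N^{o(1)}$. Probabilities are outer probabilities where necessary.

### Preliminary reductions

*Truncation.* By (C2) and (C3), $\alpha^*$ and $\nu^*$ are bounded. There is also $b_N\to\infty$ with $b_N=o(\log N)$ such that $P_{(j)}(|W|>b_N)=O(N^{-2})$ for each $j$. With $\xi_N=N^{2/c_0}$, we have $P_{(2)}(A>\xi_N)=O(N^{-2})$. Put
$$\bar\omega=\sup\{e^{|z^T\zeta|}:|z|\le b_N,\ \zeta\in\Theta\}\lesssim1,\qquad L_N=\bar\omega\log^2N,$$
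where $\zeta\in\Theta$ refers to the $\zeta$-component. Then $\xi_Ne^{-L_N/\bar\omega}$ decays faster than every power of $N$.

Condition $F_0$ on $\{|W|\le b_N\}$. Replace $\Lambda_0$ by $\min(\Lambda_0,L_N)$ on $(0,\xi_N]$ and by $\infty$ beyond. This changes the law of the data by $O(N^{-1})$ in total variation, so we work under the truncated law. We also redraw each backward time in one of the two *cells* $(0,\delta]$ and $(\delta,2\delta]$ uniformly from its cell. This does not change $\ell$.

Let $P_N$ be the empirical measure and $P=\sum_j(n_j/N)P_{(j)}$. Let $m$ be the measure with unit masses at $G=0$ and $G=1$, and Lebesgue measure on $\{G=2,\ 0<A\le\xi_N\}$. Then $p_\vartheta=e^{g_\vartheta}/\eta_\vartheta$ is a conditional density given $W$ with respect to $m$. Write $E_\vartheta(\cdot\mid W)$ for its expectation. We have
$$dP=(n_0/N)e^{g_0}\,dm\,dF_0=p_0\,dm\,dH,\qquad p_0=e^{g_0}/\eta_0,$$
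where $H$ is the marginal law of $W$ and $\eta_0=\int e^{g_0}dm$. Here $g_0$ is $g_\vartheta$ at the true parameters, with $\alpha_0=\alpha^*+\log(n_1/n_0)$ and $\nu_0=\nu^*+\log(n_2/n_0)$, except that $e^{-\Lambda_0\omega_0}$ is averaged over each cell.

*A reference point.* Define $\vartheta_*=(\theta_0,\alpha_0,\nu_*,\Lambda_*)$, satisfying (3), as follows.

- In cases (a) and (c), let $\nu_*=\nu_0$, $\Lambda_*=\Lambda_01\{a>2\delta\}$ and $\lambda=\Lambda_0(2\delta)$.
- In case (b), let $e^{-c_1}$ and $e^{-c_2}$ be the averages of $e^{-\Lambda_0}$ over the two cells. Let $\nu_*=\nu_0-c_1$. Let $\Lambda_*$ equal $0$ and $c_2-c_1$ on the cells, and $\Lambda_0-c_1$ beyond. Then $p_{\vartheta_*}=p_0$, and we set $\lambda=0$.

In all cases $\Lambda_*\ge0$. A subscript $*$ denotes evaluation at $\vartheta_*$, and $dP_*=p_*\,dm\,dH$. By (C3) and the construction, uniformly in $w$,
$$1\le\eta_*\lesssim1,\qquad \eta_0/\eta_*\to1,\qquad p_0\le2p_*,\qquad \int|p_0-p_*|\,dm\lesssim\delta\lambda.\tag{5}$$
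Put $r=\delta^{1/2}+|\zeta_0|$ and $d_N=N^{-1/3}+(\delta\lambda)^{1/2}$. The conditions on $\kappa$ and $\gamma$ give
$$d_N^2+\delta\lambda/r\le N^{-1/2}\varepsilon_N,\qquad d_N/r\le\varepsilon_N.\tag{6}$$
In cases (b) and (c) we also have $d_N/\delta^{1/2}\le\varepsilon_N$. In case (a), $r$ is bounded away from zero.

*Truncating the estimator.* Call a point a *near-maximizer* if $\ell$ there is within $o_p(1)$ of its supremum, either unrestricted or subject to $B\theta=B\theta_0$. Truncate its $\Lambda$ as we truncated $\Lambda_0$. Since $\mu_\Lambda\ge\delta$, this lowers $\ell$ by at most $N\xi_Ne^{-L_N/\bar\omega}/\delta=o(1)$.

Now maximize over $(\alpha,\nu)$. The score equations equate fitted and observed group sizes. Hence $n_2/n_0$ lies between the extreme values of $e^{\nu+X_i^T\beta}\mu_\Lambda$, and similarly for $\alpha$. As $\delta\le\mu_\Lambda\le\xi_Ne^{\bar\omega}$, we obtain $|\alpha|+|\nu|\lesssim1$.

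These changes leave $\theta$ fixed. We may therefore assume that near-maximizers lie in the set $\mathcal P_N$ of admissible $\vartheta$ with $|\alpha|+|\nu|\le K_N$, $\Lambda\le2L_N$ on $(0,\xi_N]$, and $\Lambda=\infty$ beyond. Here $K_N=N^{o(1)}$ is taken large enough that $\vartheta_*$ satisfies the bound strictly.

### Rate of convergence

The prefix $\Delta$ denotes a difference from $\vartheta_*$. Write $1_+=1_21\{A>\delta\}$ and $1_\circ=1_2-1_+$, and define
$$R_\vartheta=\log(p_\vartheta/p_*),\qquad \|f\|_\vartheta^2=\iint(p_\vartheta+p_*)|f|^2\,dm\,dH,\qquad D=\|R_\vartheta\|_\vartheta,$$
$$\tau=(\Delta\beta,\Delta\zeta,\Delta\alpha,r\Delta\nu),\qquad \Gamma=\Delta\Lambda-\Delta\nu.$$
On $\mathcal P_N$ we have $|R_\vartheta|\lesssim1$. We repeatedly use $|p_\vartheta-p_*|\le(p_\vartheta+p_*)|R_\vartheta|$.

**Lemma 1.** *Uniformly on $\mathcal P_N$,*
$$|\tau|+\|\Gamma1_+\|_\vartheta+\delta^{1/2}|\Gamma(2\delta)|+\|\Delta\log\eta\|_{L_2(H)}\lesssim D.$$

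*Proof.* For controls, $R_\vartheta=-\Delta\log\eta$ and $p_*=1/\eta_*\gtrsim1$. This bounds the last term. It also gives $\|\Delta g\|_\vartheta\lesssim D$.

Choose a fixed ball $K$ so large that the nonsingularity in (C2), and (C4) where it applies, hold for $F_0$ restricted to $K$. Let $|\cdot|_K$ be the corresponding $L_2$ norm. On $W\in K$, with $A\le a_2$ if $G=2$, the density of $P_*$ with respect to $m\times F_0$ is bounded below.

For $v$ in a compact set,
$$\inf_{b\in\mathbb R}|be^{Z^Tv}-1|_K\gtrsim|v|.\tag{7}$$
Indeed, put $Y=e^{Z^Tv}$ and take moments under the normalized restriction. Then $\inf_bE(bY-1)^2=\operatorname{var}(Y)/EY^2$, and $\operatorname{var}(Y)\ge(\min Y)^2\operatorname{var}(Z^Tv)$.

Fix $a_0<a_1$ with $\Lambda_0(a_0)\le1/(2C)$. There are $a\in[a_0/2,a_0]$ and $a'\in[a_1,a_2]$ at which $|\Delta g|_K\lesssim D$. Subtracting the two values of $\Delta g$ gives $|b\omega-b_*\omega_0|_K\lesssim D$ for some $b$, where $b_*=\Lambda_*(a')-\Lambda_*(a)\ge1/(2C)$. By (7), $|\Delta\zeta|\lesssim D$.

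Since $|\Lambda(\omega-\omega_0)|\lesssim|\Delta\zeta|$, it follows that
$$|\Delta\nu+X^T\Delta\beta-\Delta\Lambda(a')\omega_0|_K\lesssim D.\tag{8}$$
If $n_1>0$, the incident cases give $|\Delta\alpha|+|\Delta\beta|\lesssim D$. If $n_1=0$, then (8) gives $|\Delta\beta|\lesssim D$, because either $\omega_0=1$ or the functions $1,X,\omega_0$ are linearly independent on $K$.

Now (7) and (8) give $|\zeta_0||\Delta\nu|\lesssim D$. On the first cell $\Delta g=\Delta\nu+X^T\Delta\beta$, so $\delta^{1/2}|\Delta\nu|\lesssim D$. Thus $|\tau|\lesssim D$.

Finally, on $\{1_+=1\}$,
$$\Delta g+\Gamma\omega_0=\Delta\nu(1-\omega_0)+X^T\Delta\beta-\Lambda(\omega-\omega_0).$$
The right side is uniformly $\lesssim D$, since $|1-\omega_0|\lesssim r$. Hence $\|\Gamma1_+\|_\vartheta\lesssim D$. The remaining bound follows because $\Gamma$ is constant on the second cell, whose $P_*$-mass is $\gtrsim\delta$. ∎

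Call a class of functions *simple* if its members are uniformly $\lesssim1$ and its $L_2(P)$ bracketing entropy at scale $\epsilon\le1$ is $\lesssim1/\epsilon$. This property is preserved by sums, by products, and by maps whose values and Lipschitz constants are $\lesssim1$. The following classes are simple as $\vartheta$ ranges over $\mathcal P_N$.

1. Families that are $\lesssim1$ and are indexed by $(\theta,\alpha,\nu)$, with Lipschitz constants polynomial in $N$.
2. The functions $\Lambda(A)1_+$. Monotone functions with values in $[0,1]$ have bracketing entropy $O(1/\epsilon)$ (van der Vaart and Wellner, 1996, Theorem 2.7.5).
3. The functions $\log\mu_\Lambda(\omega)$ and $\mu_\Lambda(\omega)^{-1}\int_0^{\xi_N}f(a)e^{-\Lambda(a)\omega}da$, with $|f|\lesssim1$. As functions of $\omega\in[1/\bar\omega,\bar\omega]$, their values and derivatives are $\lesssim1$. Even their sup-norm entropy is therefore $\lesssim1/\epsilon$.

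Both $\log\eta_\vartheta$ and the conditional probabilities of $G$ are Lipschitz functions of $\alpha+X^T\beta$ and $\nu+X^T\beta+\log\mu_\Lambda$. Hence $\{R_\vartheta\}$ is simple. So are the conditional expectations $E_\vartheta\{c(W)f(A)1_+\mid W\}$, with $c$ as in item 1 and $|f|\lesssim1$.

We use Lemma 3.4.2 of van der Vaart and Wellner (1996). For a class bounded by $M$, with $L_2$ radius $s$ and bracketing entropy integral $\mathcal J(s)$, it bounds the expected supremum of the empirical process of $n$ observations by a constant times $\mathcal J(s)\{1+M\mathcal J(s)/(s^2n^{1/2})\}$. Apply it in each sample, noting that $P_{(j)}\le(N/n_j)P$. For a simple class with $Pf^2\le s^2$ and $N^{-1/3}\le s\lesssim1$, this gives
$$E\sup_f|(P_N-P)f|\lesssim(s/N)^{1/2}.\tag{9}$$

**Lemma 2.** *Every near-maximizer satisfies $D\lesssim d_N$.*

*Proof.* For $|y|\le M$, we have $e^y-1-y\ge c(1+e^y)y^2/(1+M)^2$ with an absolute constant $c>0$. Hence $-P_*R_\vartheta\gtrsim D^2$. By (5), for some $K_N=N^{o(1)}$,
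$$PR_\vartheta\le-D^2/K_N+K_N\delta\lambda,\qquad PR_\vartheta^2\le2D^2.$$
A near-maximizer has $P_NR_\vartheta\ge-1/N$ with probability tending to one. If $D\ge K_N'd_N$ with $K_N'$ large enough, it must then satisfy $(P_N-P)R_\vartheta\ge D^2/(2K_N)$.

By (9) and Markov's inequality, the probability that this occurs with $s\le D\le2s$ is $\lesssim s^{-3/2}N^{-1/2}$. Sum over $s=2^jK_N'd_N$, $j\ge0$. The sum tends to zero for a sufficiently large $K_N'=N^{o(1)}$. ∎

### The least favorable path

In the coordinates of $\tau$, define
$$s_\vartheta=\big(X(1_1+1_2),\ -\Lambda(A)Z\omega1_+,\ 1_1,\ (1_2-\omega1_+)/r\big).$$
Let $s_*(u,w)$ be the value of $s_*$ when $1_+=1$, $\Lambda_*(A)=u$ and $W=w$. Put $\bar s(w)=E_*(s_*\mid W=w)$. Both are $\lesssim1$ for $0\le u\le2L_N$, because $|1-\omega_0|\lesssim r$ and $\delta\le r^2$.

Let $Q_u$ be the probability measure proportional to $\omega_0^2e^{x^T\beta_0-u\omega_0}\eta_*^{-1}dH$. Consider the equation, for $0\le u\le2L_N$,
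$$\varphi(u)=\int\Big[\frac{s_*(u,w)-\bar s(w)}{\omega_0}+E_*\{\varphi(\Lambda_*(A))1_+\mid W=w\}\Big]dQ_u(w).\tag{10}$$
The right side is a contraction in the supremum norm, with factor at most $1-\inf_w\eta_*^{-1}$. By (5), there is a solution with $|\varphi|\lesssim1$. Moreover,
$$\frac{d}{du}\int f\,dQ_u=\int\partial_uf\,dQ_u-\operatorname{cov}_{Q_u}(f,\omega_0),$$
so the Lipschitz constant of $\varphi$ is $\lesssim1$.

Let $e_\nu$ be the last coordinate vector. In case (a), extend $\varphi$ linearly to $[-1,0]$ so that $\varphi(-1)=-e_\nu/r$. In cases (b) and (c), extend it as a constant. Both bounds on $\varphi$ persist.

Define $\vartheta_t$ by replacing $\tau$ with $\tau+t$, and replacing $\Lambda$ on $(\delta,\xi_N]$ with
$$\Lambda_t=\Lambda+t^T\{\varphi(\Lambda)+e_\nu/r\}.$$
The derivatives of $g_{\vartheta_t}$ and $\log p_{\vartheta_t}$ at $t=0$ are, respectively,
$$\sigma_\vartheta=s_\vartheta-\varphi(\Lambda(A))\omega1_+,\qquad S_\vartheta=\sigma_\vartheta-E_\vartheta(\sigma_\vartheta\mid W).$$
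Equation (10) says that $\int(S_*/\omega_0)\,dQ_{\Lambda_*(a)}=0$ for each $a>\delta$. Consequently,
$$P_*\{S_*h(A)\omega_01_+\}=0\ \text{ for all bounded }h,\qquad I_N:=P_*S_*S_*^T=P_*S_*s_*^T.\tag{11}$$
Clearly $|I_N|\lesssim1$. To bound $I_N$ below, fix $N$ and apply Lemma 1 to $(\vartheta_*)_{tv}$ as the scalar $t$ tends to zero. Here $\tau=tv$ and $D^2/t^2\to2v^TI_Nv$. Hence
$$v^TI_Nv\gtrsim|v|^2.\tag{12}$$

Put $U_N=(P_N-P)S_*$, so that $|U_N|\lesssim N^{-1/2}$, and define
$$q(v)=Nv^TU_N-\tfrac N2v^TI_Nv.$$

**Lemma 3.** *Uniformly over $\vartheta\in\mathcal P_N$ with $D\lesssim d_N$, and over $|t|\lesssim N^{-1/2}$, the point $\vartheta_t$ is admissible and, with probability tending to one,*
$$|\ell(\vartheta_t)-\ell(\vartheta)-q(\tau+t)+q(\tau)|\le\varepsilon_N(1+N^{1/2}|\tau|).$$

*Proof.* Lemma 1 and (6) give $|\tau|\lesssim d_N$, $|\Delta\nu|\le\varepsilon_N$ and $|\zeta|\le2r$. In particular, $p_\vartheta\lesssim1$ on the first cell.

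*Admissibility.* The new value of $\theta$ lies in $\Theta$. The map $u\mapsto u+t^T\{\varphi(u)+e_\nu/r\}$ is increasing, so (3) is preserved. In case (a), this map fixes $-1$. In cases (b) and (c), Lemma 1 gives $\Lambda(2\delta)\ge-\varepsilon_N$, and the map moves points by at most $\varepsilon_N$. Thus $\Lambda_t\ge-1$.

*Basic bounds.* We have $|\sigma_\vartheta|\lesssim1+1_\circ/r$. Hence $\int(p_\vartheta+p_*)(|\sigma_\vartheta|^2+|\sigma_*|^2)\,dm\lesssim1$ for every $w$. Also $|\sigma_\vartheta-\sigma_*|\lesssim(|\Delta\Lambda|+|\Delta\zeta|/r)1_+$. By Lemma 1,
$$\|\Delta\Lambda1_+\|_\vartheta+\|\sigma_\vartheta-\sigma_*\|_\vartheta\lesssim D+|\tau|/r\le\varepsilon_N.\tag{13}$$
Let $V_\vartheta=\operatorname{var}_\vartheta(\sigma_\vartheta\mid W)$. The Cauchy–Schwarz inequality now gives
$$\|S_\vartheta-S_*\|_{L_2(P)}\le\varepsilon_N,\qquad \Big|\int V_\vartheta\,dH-I_N\Big|\le\varepsilon_N.\tag{14}$$
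For the second bound, the change of density contributes $|\iint(p_\vartheta-p_*)\sigma_*\sigma_*^T\,dm\,dH|\lesssim D/r$.

The classes $\{S_\vartheta-S_*\}$ and $\{V_\vartheta\}$ are simple. Indeed, the term $1_\circ/r$ cancels in $\sigma_\vartheta-\sigma_*$. In conditional moments it contributes $(\delta/r^j)e^{\nu+X^T\beta}/\eta_\vartheta$ with $j\le2$. All other terms are built from items 1–3 above.

*The score.* Write
$$P_NS_\vartheta=U_N+(P_N-P)(S_\vartheta-S_*)+(P-P_*)S_\vartheta+P_*S_\vartheta.$$
The second term is at most $N^{-1/2}\varepsilon_N$ by (9) and (14). The third is $\lesssim\delta\lambda/r\le N^{-1/2}\varepsilon_N$ by (5) and (6). The last equals
$$\iint(p_*-p_\vartheta)(\sigma_\vartheta-\sigma_*)\,dm\,dH-P_*(S_*R_\vartheta)-P_*\{S_*(e^{R_\vartheta}-1-R_\vartheta)\}.\tag{15}$$

By (13), the first term of (15) is $\lesssim D^2+\varepsilon_N|\tau|$.

For the third term, use $0\le p_*(e^R-1-R)\le(p_\vartheta+p_*)R^2/2$. The part off the first cell is $\lesssim D^2$. On that cell, $R_\vartheta=\Delta\nu+X^T\Delta\beta-\Delta\log\eta$. Its contribution is therefore
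$$\lesssim(\delta/r)(|\Delta\nu|^2+D^2)\lesssim\varepsilon_N|\tau|+D^2.$$

For the middle term, $E_*(S_*\mid W)=0$ allows us to replace $R_\vartheta$ by $\Delta g$. Direct calculation gives
$$\Delta g=s_*^T\tau-\Gamma\omega_01_+-\{\Delta\Lambda(\omega-\omega_0)+\Lambda_*(\omega-\omega_0-\omega_0Z^T\Delta\zeta)\}1_+.$$
By (13), the last term has $L_2(P_*)$ norm at most $\varepsilon_N|\tau|$. By (11), $P_*(S_*R_\vartheta)$ thus differs from $I_N\tau$ by at most $\varepsilon_N|\tau|$. Collecting these bounds and using (6),
$$|P_NS_\vartheta-U_N+I_N\tau|\le\varepsilon_N(N^{-1/2}+|\tau|).\tag{16}$$

*The curvature.* Put $y=g_{\vartheta_t}-g_\vartheta$. Then $|y|\lesssim|t|/r\le\varepsilon_N$, and
$$y=t^T\sigma_\vartheta+\tfrac12t^TT_\vartheta t+O(\varepsilon_N|t|^2),$$
where $T_\vartheta$ is the second derivative at $t=0$. Each entry of $rT_\vartheta$ is a sum of terms $c(W)f(\Lambda(A))1_+$, with $c$ as in item 1 and with $f$ and its Lipschitz constant $\lesssim1$. Thus, for $\tilde T_\vartheta=T_\vartheta-E_\vartheta(T_\vartheta\mid W)$, the class $\{r\tilde T_\vartheta\}$ is simple.

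Since $|y|\le\varepsilon_N$,
$$\log E_\vartheta(e^y\mid W)=E_\vartheta(y\mid W)+\tfrac12\{1+O(\varepsilon_N)\}\operatorname{var}_\vartheta(y\mid W).$$
It follows that
$$N^{-1}\{\ell(\vartheta_t)-\ell(\vartheta)\}=t^TP_NS_\vartheta-\tfrac12t^T(P_NV_\vartheta-P_N\tilde T_\vartheta)t+O(\varepsilon_N|t|^2).$$
By (9) and (14), $|P_NV_\vartheta-I_N|\le\varepsilon_N$. Splitting $P_N=(P_N-P)+(P-P_*)+P_*$ gives
$$|P_N\tilde T_\vartheta|\lesssim(N^{-1/2}+\delta\lambda+D)/r\le\varepsilon_N.$$
Together with (16), this proves the lemma. ∎

### Linearization

Let $\mathcal V$ be either the whole $\tau$-space or the subspace $\{B\Delta\theta=0\}$. Let $\tau_{\mathcal V}$ belong to a corresponding near-maximizer, and let $v_{\mathcal V}$ maximize $q$ on $\mathcal V$. By (12), $|v_{\mathcal V}|\lesssim N^{-1/2}$.

Moving along $t\in\mathcal V$ raises $\ell$ by at most $o_p(1)$. Apply Lemma 3 with $|t|=N^{-1/2}$, in the direction of the projection $\Pi_{\mathcal V}(U_N-I_N\tau_{\mathcal V})$. This gives
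$$|\Pi_{\mathcal V}(U_N-I_N\tau_{\mathcal V})|\lesssim N^{-1/2}+\varepsilon_N|\tau_{\mathcal V}|.$$
By (12), $|\tau_{\mathcal V}|\lesssim N^{-1/2}$. We can therefore apply Lemma 3 again with $t=v_{\mathcal V}-\tau_{\mathcal V}$, obtaining
$$\tfrac N2(\tau_{\mathcal V}-v_{\mathcal V})^TI_N(\tau_{\mathcal V}-v_{\mathcal V})=q(v_{\mathcal V})-q(\tau_{\mathcal V})=o_p(1).\tag{17}$$

Let $\psi_N$ be the residual, in $L_2(P_*)$, of the $\theta$-components of $S_*$ after projection on its $\alpha$- and $\nu$-components. Put $J_N=P_*\psi_N\psi_N^T$ and $\Xi_N=N^{1/2}J_N^{-1/2}(P_N-P)\psi_N$. Block inversion of $I_N$ and (17) give
$$N^{1/2}J_N^{1/2}(\hat\theta-\theta_0)=\Xi_N+o_p(1).\tag{18}$$

By (11), $\psi_N$ is orthogonal to all functions of $W$, to $1_1$, to $(1_2-\omega_01_+)/r$, and to all $h(A)\omega_01_+$. It is therefore orthogonal to each of $1_0,1_1,1_2$. By (5), its mean in each sample is $\lesssim\delta\lambda/r$, and
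$$|P\psi_N\psi_N^T-J_N|\lesssim\delta\lambda/r^2\le\varepsilon_N.$$
Thus, although the sample sizes are fixed, the covariance matrix of $\Xi_N$ tends to the identity. Its summands are $\lesssim N^{-1/2}/r\le\varepsilon_N$. Lindeberg's theorem gives
$$\Xi_N\to N(0,\mathrm{Id})\quad\text{in distribution.}\tag{19}$$

### Proof of Theorem 1, Result (1)

Here we are in case (a) or (b), and $\bar P$, $s^0$ and $\psi$ refer to the untruncated law. To see that $s^0\in L_2(\bar P)$, put $U=\Lambda_0(a)\omega_0$ and split according to whether $U\le4\log(1+a)$. This bounds $U^2e^{-U}$ by a constant times $(1+a)^{c_0}e^{-U}+(1+a)^{-2}$, so (C2) and (C3) apply.

*Nonsingularity.* Suppose $v^Ts^0\in\mathcal T$, where $v=(v_\beta,v_\zeta)$. Restrict to $W\in K$, with $A\le a_2$ if $G=2$. There the functions (4), with square-integrable $f$ and $h$, form a closed subspace. This is because $f$ is determined by the controls and the $b_j$ terms are finite-dimensional. So $v^Ts^0$ has the form (4) on this set.

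The controls give $f=0$. Subtracting at two backward times with different values of $\Lambda_0$ shows that $Z^Tv_\zeta$ is constant on $K$, so $v_\zeta=0$. Then $X^Tv_\beta$ is a linear combination of $1$ and $\omega_0$, and is constant if $n_1>0$. By (C2) and (C4), $v_\beta=0$. Hence $J$ is positive definite.

*Convergence of $J_N$.* Let $\mathcal E_N$ be the event that $|W|\le b_N$ and that, if $G=2$, both $2\delta<A\le\xi_N$ and $\Lambda_0(A)\le L_N$. Its complement has probability $\lesssim\delta$ under $P_*$ and under $\bar P$. On $\mathcal E_N$, $dP_*/d\bar P\to1$ uniformly. On this event the $\theta$-component $s_{*\theta}$ of $s_*$ equals $s^0$, apart from the term $c_1Z1_2$ in case (b), which tends to zero in $L_2$.

Fix $v$. By the orthogonality noted above, $v^TJ_Nv$ is the minimum of $P_*(v^Ts_{*\theta}-n)^2$ over functions $n$ of the form (4), with $h(A)1_2$ replaced by $h(A)1_+$. For fixed bounded $f$ and $h$, the integrand is $\lesssim1$, so $\mathcal E_N^c$ contributes $o(1)$. Hence $\limsup v^TJ_Nv\le v^TJv$.

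Conversely, on $\mathcal E_N$ we have $v^T\psi_N=v^Ts_{*\theta}-n_N$, where $n_N$ has the form (4) with all coefficients and functions $\lesssim1$. In case (a), this holds because $r$ is bounded below. In case (b), it holds because $(1_2-\omega_01_+)/r$ vanishes on $\mathcal E_N$. Extend the functions $f$ and $h$ in $n_N$ by zero. Then $n_N\in\mathcal T$ and $\int_{\mathcal E_N^c}n_N^2\,d\bar P\to0$. Therefore
$$v^TJv\le\bar P(v^Ts^0-n_N)^2=\int_{\mathcal E_N}(v^T\psi_N)^2\,dP_*+o(1)\le v^TJ_Nv+o(1).$$

Thus $J_N\to J$, and both inequalities are asymptotically equalities. By the projection theorem and (5),
$$\int_{\mathcal E_N}|\psi_N-\psi|^2\,dP\to0,\qquad\int_{\mathcal E_N^c}|\psi_N|^2\,dP\to0.$$
On $\mathcal E_N$, the original and modified laws of each sample differ by a factor $1+O(N^{-2})$. Also, $\psi$ has mean zero in each original sample. Coupling the two sets of data and applying Chebyshev's inequality, we may replace $N^{1/2}(P_N-P)\psi_N$ by $N^{-1/2}\sum_i\psi(O_i)$. Now (18) and (19) give the stated expansion and limit.

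*Efficiency.* Consider paths that replace $\theta_0$ by $\theta_0+tv$, $F_0$ by a multiple of $(1+tf)F_0$ with $f$ bounded, and $\Lambda_0$ by $\Lambda_0+th$. Here $t\ge0$, and $h$ is a nonnegative combination of indicators $1\{a>a'\}$ with $a'>0$. These paths stay in the model.

Apply them with $t=N^{-1/2}$ to the truncated law. The first three derivatives of the log densities are then $\lesssim1$, which gives local asymptotic normality. The scores are $v^Ts^0+f(W)-h(A)\omega_01_2$, centered within samples, and they form a convex cone. The nuisance scores and sample indicators span a dense subspace of $\mathcal T$. Hence $J^{-1}\psi$ is the efficient influence function.

The convolution theorem for convex tangent cones (van der Vaart, 1998, Theorem 25.20) uses only local asymptotic normality, so it applies to three independent samples. It states that the limit law of any regular estimator is $N(0,J^{-1})$ convolved with some distribution. Our expansion and Le Cam's third lemma show that $\hat\theta$ is regular, and it attains this bound. ∎

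### Proof of Theorem 1, Results (2) and (3)

Let $\mathcal V_0=\{B\Delta\theta=0\}$. Use Lemma 3 to move an unrestricted near-maximizer to the maximizer of $q$ on $\mathcal V_0$. Use it again to move a restricted near-maximizer to the unrestricted maximizer of $q$. With (17), the two resulting inequalities give
$$2\Big\{\sup\ell-\sup_{B\theta=B\theta_0}\ell\Big\}=2\Big(\max q-\max_{\mathcal V_0}q\Big)+o_p(1)=|\Pi_N\Xi_N|^2+o_p(1).$$
Here $\Pi_N$ is the deterministic orthogonal projection on the $k$-dimensional column space of $J_N^{-1/2}B^T$. By (19), the limit is $\chi_k^2$. Cases (a) and (b) give Result (2). Case (c) covers every sequence in the stated class, and so gives Result (3). ∎

## Appendix 3: Proofs of Propositions 1 and 2

### Proof of Proposition 1

(1) If (C4) fails, then $n_1=0$ and $\omega_0=b+X^Tv$ with $v\ne0$. Thus $X^Tv1_2\in\mathcal T$. The information for $\beta$ in direction $v$ is then arbitrarily small in finite-dimensional submodels. By the convolution theorem, the limit law of a regular estimator would have normal factors of arbitrarily large variance, which is impossible.

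(2) Without a survival model, we may multiply the survival function by $\exp\{-tf(w)1(a>a')\}$, for $t\ge0$ and bounded $f\ge0$. The resulting directions span a dense subspace of $L_2(P_{(2)})$. The prevalent cases therefore contribute zero to the projection residual. The information in direction $v$ is
$$\inf_{f,b_1}\big[\rho_0P_{(0)}f^2+\rho_1P_{(1)}(X^Tv-f-b_1)^2\big]=v^TJ_{\rm inc}v.$$
For binary $X=Z$ and $\zeta_0\ne0$, every function of $X$ is a linear combination of $1$ and $\omega_0$. The prevalent term can again be made zero within the Cox model.

(3) If $\zeta_0=0$, then $A$ and $W$ are independent among prevalent cases. For given $v$ and $f$, the best choice of $b_2+h(A)$ in (4) is
$$E\{X^Tv_\beta-\Lambda_0(A)Z^Tv_\zeta-f(W)\mid A,G=2\}.$$
This is affine in $\Lambda_0(A)$, so it is available in the parametric model. The two information matrices therefore agree.

If also $\beta_0=0$ and $X=Z$, then $X$ has law $F_0$ in all three samples. Any component of $f$ orthogonal to the affine functions only increases the residual, so we may take $f=(X-E_0X)^Tb$. With $|b|_\Sigma^2=b^T\operatorname{var}_0(X)b$, the information in direction $v$ is
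$$\min_{b,c}\big[\rho_0|b|_\Sigma^2+\rho_1|v-b|_\Sigma^2+\rho_2E|v-b-\Lambda_0(A)c|_\Sigma^2\big].$$
Minimizing over $c$ leaves $\rho_0|b|_\Sigma^2+\rho_e|v-b|_\Sigma^2$. Minimizing over $b$ gives the formula. ∎

### Proof of Proposition 2

Let $Q$ be the law of a prevalent case under the alternative. Under $Q$, $X$ has some log odds $l$, and $A$ is independent of $X$ with density proportional to $e^{-\Lambda_0}$. Average the test over prevalent samples drawn from $Q$. The resulting test ignores the observed prevalent cases and has the same power at the alternative.

To check its level, fix a null distribution of the controls and incident cases, and let $l_0$ be the log odds of $X$ among the latter. Choose $\zeta_k\to0$ and $c_k\ge0$ with $c_k(e^{\zeta_k}-1)=l_0-l$. Put $\Lambda_k=\Lambda_0+c_k1\{a>\epsilon_k\}$, where $\epsilon_ke^{c_k}\to0$.

For $a>\epsilon_k$, the density (1) under these null parameters is proportional to $e^{xl}\exp\{-\Lambda_0(a)e^{x\zeta_k}\}$. On the same scale, the mass of $(0,\epsilon_k]$ is $O(\epsilon_ke^{c_k})$. The prevalent-case law thus converges to $Q$ in total variation. The rejection probability of the averaged test is therefore a limit of null rejection probabilities of the original test, and cannot exceed its level. ∎
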